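# EXACT MODULI OF CONTINUITY FOR THE REFLECTING HISTORICAL PATHS OF SUPER-BROWNIAN MOTION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burdzy and Le Gall proved that a reflecting historical path of super-Brownian motion has increments smaller than $\delta^{3/4-\gamma}$ wherever the density of the process is positive. We find the exact modulus of continuity of the system of paths, both with and without this assumption. At density $x>0$ it is $(2/\pi)^{1/4}x^{-1/2}\delta^{3/4}\sqrt{\log(1/\delta)}$. With no restriction it is $\sqrt{(4-2\lambda_0)\,\delta\log(1/\delta)}$, where $-\lambda_0$ is the lead eigenvalue of a killed Ornstein–Uhlenbeck process. We also show that the paths do visit the zero set of the density. The times of these visits form a set of dimension $1-\lambda_0$, and at every visit the Hölder exponent equals $1/2$.

## 1. Introduction

The subject of this article is the motion of individuals in a branching population on the line whose members cannot pass each other.

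Without branching, the question goes back to Harris [H], who found that collisions reduce the displacement of a Brownian particle at a large time $t$ to order $t^{1/4}$; see also [DGL]. The branching model is due to Burdzy and Le Gall [BL]. For $\varepsilon\in(0,1]$, take particles of mass $\varepsilon$ which perform independent linear Brownian motions and undergo critical binary branching at rate $\varepsilon^{-1}$. Assume that the initial measures converge weakly to a finite measure $\mu\neq0$ with compact support, and that their supports converge to $\operatorname{supp}\mu$ in the Hausdorff metric. The reflected system is obtained by relabeling the particles so that their order is preserved. Let $\widetilde Y^\varepsilon_t$ give mass $\varepsilon$ to the reflected ancestral path of each particle alive at time $t$.

Tightness of the processes $\widetilde Y^\varepsilon$ was proved in [BL], and convergence of the approximations was obtained later by Burdzy and Mytnik [BM]. Here $\widetilde Y$ denotes a limit in distribution along any sequence $\varepsilon\to0$. The image $X_t$ of $\widetilde Y_t$ under $w\mapsto w(t)$ is a super-Brownian motion with branching rate $1$ started at $\mu$. It has a density $x_t(y)$ which is jointly continuous on $(0,\infty)\times\mathbb R$ [KS]. We write
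$$\mathcal R=\bigcup_{t>0}\operatorname{supp}\widetilde Y_t$$
for the set of reflecting historical paths, and $[0,\zeta_w]$ for the domain of $w\in\mathcal R$.

The main regularity result of [BL] (Theorems 1.2 and 5.10 there) says that a.s., for all $w\in\mathcal R$, $r\in(0,\zeta_w)$ and $\gamma>0$,
$$x_r(w(r))>0\quad\Longrightarrow\quad |w(r+\delta)-w(r)|=o(\delta^{3/4-\gamma})\quad\text{as }\delta\downarrow0.\tag{1.1}$$
Without the positivity assumption, [BL] gives equicontinuity with no rate. We will determine the exact modulus in both settings and show that the assumption in (1.1) is necessary.

The answer involves a constant introduced by Mueller, Mytnik and Perkins [MMP]. Let
$$F(y)=-\log\mathbb P_{\delta_0}[x_1(y)=0],$$
and let $-\lambda_0$ be the largest eigenvalue of $f\mapsto\frac12f''-\frac y2f'-Ff$ in $L^2$ of the standard Gaussian measure. It is known that $\frac12<\lambda_0<1$ [MMP]. Numerical work reported in [HP] suggests $\lambda_0\approx0.888$. Set
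$$\Delta(\delta)=\sup\{|w(r+\delta)-w(r)|:w\in\mathcal R,\ 0\le r\le\zeta_w-\delta\},$$
$$\Delta_0(\delta)=\sup\{\operatorname{dist}(y,\operatorname{supp}X_r):r>0,\ y\in\operatorname{supp}X_{r+\delta}\}.$$

**Theorem 1.1.** *Almost surely,*
$$\lim_{\delta\downarrow0}\frac{\Delta(\delta)}{\sqrt{\delta\log(1/\delta)}}=\lim_{\delta\downarrow0}\frac{\Delta_0(\delta)}{\sqrt{\delta\log(1/\delta)}}=\sqrt{4-2\lambda_0}.$$

The statement about $\Delta_0$ involves only ordinary super-Brownian motion. The classical modulus for its support and its historical paths is an upper bound with constant $2$ ([DIP], [DP], Theorem III.1.3 in [P]). In dimension one, the exact constant for the support is thus smaller, approximately $1.49$.

Our second result is the sharp form of (1.1). It allows the density to be as small as $\delta^\theta$, for any $\theta<\frac12$.

**Theorem 1.2.** *Let $\alpha>0$ and $\theta\in(0,\frac12)$. Almost surely on $\{X_\alpha\neq0\}$,*
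$$\lim_{\delta\downarrow0}\ \sup_{w,r}\ \frac{\sqrt{x_r(w(r))}\;|w(r+\delta)-w(r)|}{\delta^{3/4}\sqrt{\log(1/\delta)}}=\Big(\frac2\pi\Big)^{1/4},$$
*where the supremum is over all $w\in\mathcal R$ and $r\in[\alpha,\zeta_w-\delta]$ such that $x_r(w(r))\ge\delta^\theta$.*

This follows from a uniform Gaussian approximation of the increments (Proposition 4.3). Note that both theorems concern suprema over the whole system. We do not compute the constants for an individual path.

Finally, we describe the times which (1.1) leaves out. Let
$$\mathcal Z=\{r>0:\ x_r(w(r))=0\text{ for some }w\in\mathcal R\text{ with }\zeta_w>r\}.$$

**Theorem 1.3.** *The following hold almost surely.*

(i) *For every $w\in\mathcal R$ and $r\in(0,\zeta_w)$ such that $x_r(w(r))=0$,*
$$\lim_{\delta\downarrow0}\frac{\log\sup_{0\le u\le\delta}|w(r+u)-w(r)|}{\log\delta}=\frac12.$$

(ii) *The Hausdorff dimension of $\mathcal Z$ is $1-\lambda_0$.*

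Hence the conclusion of (1.1) holds for all $\gamma>0$ if and only if $x_r(w(r))>0$, and it fails on a set of times of positive dimension.

The proofs use two properties of the reflected descendants of a half-line. They are pushed to one side, in distribution, relative to a free super-Brownian motion. Also, their total mass is a stochastic integral against the noise of $X$. The second property lets us express a displacement as a current divided by a density, which is the classical device for colliding particles. Our information on small densities comes from [MMP]. The weight $xe^{-\lambda x}$, and its analysis through a killed Ornstein–Uhlenbeck process, are taken from the work on the zero set at a fixed time in [MMP], [Hu] and [HP].

Section 2 collects preliminary facts. Section 3 proves the two properties just mentioned. Theorems 1.2, 1.1 and 1.3 are proved in Sections 4, 5 and 6, respectively. One estimate for the density is deferred to the appendix.

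## 2. Preliminaries

We write $\nu(\varphi)=\int\varphi\,d\nu$. The heat kernel and semigroup are $p_t$ and $P_t$, with $P_t\nu=p_t*\nu$, and $B$ is a linear Brownian motion. Throughout,
$$L=\log(1/\delta).$$
The constant $C$ may change from line to line. In pathwise estimates it may be random.

### 2.1 The reflected paths

By Proposition 4.2 and Theorem 4.3 of [BL], we may assume that $\widetilde Y_t=\int d\widetilde L^t_a\,\delta_{\widetilde W_a}$. Here $\widetilde W$ is a càdlàg path-valued process on a compact interval. Its lifetime $\widetilde\beta$ is a multiple of reflected Brownian motion, with local times $\widetilde L^t$. The paths $\widetilde W_a$ are ordered, and on each excursion interval of $\widetilde\beta$ above $t>0$ they all agree on $[0,t]$. We need only the following consequences.

**(R1)** The set $\mathcal R$ is relatively compact, and $\operatorname{supp}X_t=\{w(t):w\in\operatorname{supp}\widetilde Y_t\}$ for all $t>0$.

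**(R2)** If $w,w'\in\mathcal R$, then $w\le w'$ or $w\ge w'$ on their common domain.

**(R3)** If $w\in\mathcal R$ and $0<s\le\zeta_w$, then $w|_{[0,s]}\in\operatorname{supp}\widetilde Y_s$.

To check (R3), let $w=\widetilde W_a$ and $t<s<\zeta_w$. The excursion of $\widetilde\beta$ above $t$ which straddles $a$ crosses level $s$. By the Ray–Knight theorem, a.s. every crossing of every level produces local time at that level. So $\widetilde Y_s$ charges the paths which agree with $w$ on $[0,t]$. Now let $t\uparrow s$ and use the equicontinuity given by (R1).

### 2.2 Small values of the density

Let $\mathbb P_\nu$ be the law of super-Brownian motion started at $\nu$, and $\mathbb N_y$ its excursion measure. Recall from [L] and [P] that $\mathbb E_\nu e^{-X_t(\varphi)}=e^{-\nu(V_t\varphi)}$, where $V_t\varphi(y)=\mathbb N_y[1-e^{-X_t(\varphi)}]$ solves $\partial_tV=\frac12V''-\frac12V^2$. Moreover,
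$$\mathbb N_y[X_t\ne0]=\frac2t,\qquad \mathbb N_y[\text{the range of }X\text{ contains }z]=\frac6{(z-y)^2}.\tag{2.1}$$
Put $V^\lambda_t(y)=\mathbb N_0[1-e^{-\lambda x_t(y)}]$. Scaling gives $V^\lambda_t(y)=t^{-1}V_1^{\lambda\sqrt t}(y/\sqrt t)$ and $V^\infty_t(y)=t^{-1}F(y/\sqrt t)$.

Let $\xi$ be the Ornstein–Uhlenbeck process with generator $\frac12f''-\frac y2f'$, and set $\Phi_T(y)=E_y\exp(-\int_0^TF(\xi_u)du)$. We quote three results of [MMP].

**(M1)** (Theorem 2.3; see also Theorem 2.1 in [HP].) As $T\to\infty$, $e^{\lambda_0T}\Phi_T$ converges locally uniformly to a positive continuous function. For each $\eta>0$ and all $T,y$, we have $\Phi_T(y)\le C_\eta e^{\eta y^2-\lambda_0T}$.

**(M2)** (Theorem 1.2.) $\mathbb P_{\delta_0}[0<x_1(y)\le a]\le Ca^{2\lambda_0-1}$ for all $y$ and $a>0$.

**(M3)** (Theorem 1.3.) For fixed $t>0$, the boundary of $\{y:x_t(y)>0\}$ a.s. has dimension at most $2-2\lambda_0$. In particular it is Lebesgue-null.

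Since $F\le2$, (M2) gives $F-V^\lambda_1\le C\lambda^{1-2\lambda_0}$. Therefore
$$0\le V_t^\infty-V_t^\lambda\le C\lambda^{1-2\lambda_0}t^{-1/2-\lambda_0}.\tag{2.2}$$
Set $D_t^\lambda=\partial_\lambda V_t^\lambda$, $q_\lambda(t)=\int D^\lambda_t(y)dy$ and $A_t^\lambda=\int X_t(dy)e^{-\lambda x_t(y)}$. Differentiation of the Laplace transform yields
$$\mathbb E_\nu[x_t(y)e^{-\lambda x_t(y)}]=(\nu*D_t^\lambda)(y)\,e^{-(\nu*V_t^\lambda)(y)},\tag{2.3}$$
and so
$$e^{-2\nu(1)/t}\nu(1)q_\lambda(t)\le\mathbb E_\nu A_t^\lambda\le\nu(1)q_\lambda(t).\tag{2.4}$$

**Lemma 2.1.** *For $\lambda,t>0$ and $\eta\in(0,1)$,*
$$e^{-\lambda\sqrt t}p_t\le D_t^\lambda\le p_t,\qquad D_t^\lambda(y)\le C_\eta(\lambda^2t)^{-\lambda_0}t^{-1/2}e^{-(1-\eta)y^2/2t}.$$
*In particular $q_\lambda(t)\le C(\lambda^2t)^{-\lambda_0}$. If $\lambda^2t\ge1$, then also $q_\lambda(t)\ge C^{-1}(\lambda^2t)^{-\lambda_0}$.*

**Proof.** The function $D^\lambda$ solves $\partial_tD=\frac12D''-V^\lambda D$ with $D_0=\delta_0$. By the Feynman–Kac formula,
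$$D^\lambda_t(y)=p_t(y)\,E_0\Big[\exp\Big(-\int_0^tV_s^\lambda(B_s)ds\Big)\Big|B_t=y\Big].\tag{2.5}$$
As $0\le V_s^\lambda\le\lambda p_s(0)$, the first assertion follows, and so does the second when $\lambda^2t\le1$.

Let $\lambda^2t\ge1$. In (2.5), replace $V_s^\lambda$ by $0$ for $s\le\lambda^{-2}$ and by $V_s^\infty$ for $s>\lambda^{-2}$. By (2.2) and $\lambda_0>\frac12$, the integral changes by a bounded amount. The process $e^{-u/2}B_{e^u}$ is a stationary, reversible copy of $\xi$. Hence $D_t^\lambda(y)$ is within constant factors of $p_t(y)\Phi_{\log(\lambda^2t)}(y/\sqrt t)$, and (M1) applies. $\square$

**Lemma 2.2.** (i) *If $a\ge\sqrt\delta$, then*
$$\mathbb E_\nu\big[P_\delta X_t(z)\,;\,P_\delta X_t(z)\le a\big]\le C(a^2/t)^{\lambda_0}P_{2(t+\delta)}\nu(z).$$
(ii) *If $\lambda^2t\ge1$ and $\eta\in(0,1)$, then*
$$\mathbb E_\nu[x_t(y)e^{-\lambda x_t(y)}]\le C_\eta(\nu(1)/t)^\eta\,t^{1/2}(\lambda^2t)^{-\lambda_0}.$$

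**Proof.** (i) Take $\lambda=1/a$. By (2.3) and Lemma 2.1, the conditional mean of $x_{t+\delta}(z)e^{-\lambda x_{t+\delta}(z)}$ given $X_t$ is at least $e^{-2}P_\delta X_t(z)$ on the event considered. Its unconditional mean is at most $(\nu*D^\lambda_{t+\delta})(z)$. Apply Lemma 2.1 with $\eta=\frac12$.

(ii) Let $b=t^{-1/2}P_t\nu(y)$. Since $V^\lambda_t\ge V_t^{1/\sqrt t}\ge e^{-1}t^{-1/2}p_t$, the exponential in (2.3) is at most $e^{-b/e}$. Lemma 2.1 and Hölder's inequality bound the other factor by $C_\eta(\lambda^2t)^{-\lambda_0}t^{-1/2}\nu(1)^\eta(tb)^{1-\eta}$. Finally, $b^{1-\eta}e^{-b/e}$ is bounded. $\square$

### 2.3 A second moment bound

We recall the Palm formula ([DP], Chapter 4; [L], Chapter IV). Under $\mathbb P_\nu(dX)X_T(dy)/\nu(1)$, the pair $(y,X)$ has the law of $(B_T,X^0+\sum_{i\ge1}X^i)$, where:

- $B$ has initial law $\nu/\nu(1)$;
- given $B$, the $X^i$, $i\ge1$, form a Poisson process with intensity $\int_0^T\mathbb N_{s,B_s}\,ds$, and $\mathbb N_{s,y}$ is the excursion measure started at time $s$;
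- $X^0$ is independent of these and has law $\mathbb P_\nu$.

Under $\mathbb N_y$ the same formula holds with $B_0=y$ and without $X^0$.

**Lemma 2.3.** *Let $\chi(y,X)\in[0,1]$ and $N'(X)\ge0$ be functionals invariant under spatial translations. Assume that*
$$\chi\Big(y,\sum X^i\Big)\le\prod\chi(y,X^i),\qquad N'\Big(\sum X^i\Big)\le\sum N'(X^i).$$
*Put $N=\int X_T(dy)\chi(y,X)$ and $n=E\prod_{i\ge1}\chi(B_T,X^i)$. Then*
$$\mathbb E_\nu[NN']\le\nu(1)\,n\,\Big(\mathbb E_\nu N'+\int_0^T\mathbb N_{s,0}[N']\,ds\Big).$$

**Proof.** By the Palm formula, the left side is at most
$$\nu(1)\,E\sum_{j\ge0}N'(X^j)\prod_{i\ge1,\,i\ne j}\chi(B_T,X^i).$$
Use independence for the term $j=0$, and the Mecke formula for the sum over $j\ge1$. $\square$

### 2.4 Local flatness of the density

The next lemma is a relative of the improved modulus of continuity near the zero set in [MP]. We need it at all heights of the density and close to time $0$, so a proof is given in the appendix.

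**Lemma 2.4.** *Let $\eta\in(0,\frac14)$ and $\kappa=\eta/5$. Almost surely, for all sufficiently small $\delta$,*
$$|x_s(y)-x_t(z)|\le\delta^\kappa\big(x_t(z)+\delta^{1/2-\eta}\big)$$
*whenever $t\ge\delta^{1-\eta}$, $|s-t|\le\delta$ and $|y-z|\le\sqrt\delta L^2$.*

Write $d=|s-t|^{1/2}+|y-z|$ and fix $a>0$. Use the lemma with $\delta=d^2$ when $d$ is small, and boundedness of the density otherwise. This gives, with a random $C$,
$$|x_s(y)-x_t(z)|\le C\big(d^{2\kappa}x_t(z)+d^{1-2\eta}\big),\qquad s,t\ge a.\tag{2.6}$$

## 3. Subpopulations of the reflected system

Let $(\mathcal F_t)$ be the filtration generated by $\widetilde Y$. Conditional identities and inequalities for the particle systems pass to the limit when they are tested against bounded, nonnegative, continuous functionals of the past of $\widetilde Y^\varepsilon$. Uniform integrability holds because all moments of the total mass are bounded uniformly in $\varepsilon$ on compact time intervals.

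In particular, $X$ is a super-Brownian motion with respect to $(\mathcal F_t)$. Let $M$ be its martingale measure. For bounded Borel $\varphi$ and $t\le s$ we have ([P], Section II.5)
$$X_s(\varphi)=X_t(P_{s-t}\varphi)+\int_t^s\!\!\int P_{s-u}\varphi(y)\,M(du,dy).\tag{3.1}$$

### 3.1 Ancestors

The following is the refinement of Proposition 5.1 of [BL] indicated in the remark after it.

**Lemma 3.1.** *Let $0<t<s$. Given $\mathcal F_t$, the image of $\widetilde Y_s$ under $w\mapsto w|_{[0,t]}$ has the form $\sum_ie_i\delta_{w_i}$. The $w_i$ form a Poisson process with intensity $2\widetilde Y_t/(s-t)$, and the $e_i$ are independent exponential variables with mean $(s-t)/2$.*

**Proof.** Each particle branches at rate $\varepsilon^{-1}$ whatever its label. Given the past, the numbers of reflected descendants of the particles alive at time $t$ are therefore independent critical binary branching processes. Letting $\varepsilon\to0$ in their generating functions gives, for bounded continuous $g\ge0$,
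$$\mathbb E\Big[\exp\Big(-\int\widetilde Y_s(dw)g(w|_{[0,t]})\Big)\Big|\mathcal F_t\Big]=\exp\Big(-\widetilde Y_t\Big(\frac g{1+(s-t)g/2}\Big)\Big).$$
This is the required Laplace functional. $\square$

We call the $w_i$ the *$(t,s)$-ancestors*. By (R3), every $w\in\mathcal R$ with $\zeta_w\ge s$ extends one of them.

### 3.2 The descendants of a half-line

Fix $t>0$ and $z\in\mathbb R$, and let $H_z=\mathbf 1_{(-\infty,z]}$. For $s\ge t$ put
$$X^{t,z}_s=\int\widetilde Y_s(dw)H_z(w(t))\,\delta_{w(s)},\qquad\psi_{t,s}(z)=\sup\{w(s):w\in\operatorname{supp}\widetilde Y_s,\ w(t)<z\},$$
with $\sup\emptyset=-\infty$. Since $X_t$ has no atoms, Lemma 3.1 shows that a.s. no $w\in\mathcal R$ with $\zeta_w>t$ has $w(t)=z$. Thus $X^{t,z}$ is continuous, and it is the limit of its discrete analogue $X^{t,z,\varepsilon}$.

By (R2), $X_s^{t,z}$ is the restriction of $X_s$ to $(-\infty,\psi_{t,s}(z)]$. Also, for $w\in\mathcal R$ and $t<s\le\zeta_w$,
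$$w(t)<z\ \Rightarrow\ w(s)\le\psi_{t,s}(z),\qquad w(t)>z\ \Rightarrow\ w(s)\ge\psi_{t,s}(z).\tag{3.2}$$

The next identity has the form of the flow equation of Dawson and Li [DL]. See [X] for the corresponding equation for the distribution function of $X$, and [BM] for martingale methods in the reflected model.

**Lemma 3.2.** *Almost surely, for $s\ge t$,*
$$X_s(H_{\psi_{t,s}(z)})=X_t(H_z)+\int_t^s\!\!\int H_{\psi_{t,u}(z)}(y)\,M(du,dy).$$

**Proof.** Each particle of $X^{t,z,\varepsilon}$ changes the mass $Z^\varepsilon=X^{t,z,\varepsilon}(1)$ by $\pm\varepsilon$ at total rate $\varepsilon^{-1}$. So $Z^\varepsilon$ is a martingale with predictable bracket $\int Z_u^\varepsilon du$. For $\varphi\in C_b^2$, its bracket with the martingale part of the $\varphi$-integral of the whole population is $\int X_u^{t,z,\varepsilon}(\varphi)du$.

In the limit, $Z=X^{t,z}(1)$ is a martingale with
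$$d\langle Z\rangle_u=Z_u\,du,\qquad d\langle Z,M(\varphi)\rangle_u=X_u^{t,z}(\varphi)\,du.$$
The second formula extends to bounded predictable integrands. If $N$ is the stochastic integral in the statement, it follows that $\langle Z\rangle=\langle Z,N\rangle=\langle N\rangle$. Hence $Z-N$ is constant. $\square$

### 3.3 Comparison with the free system

Section 4.1 of [BL] explains why reflected and free paths cannot be compared pathwise once particles die. A comparison in distribution is nevertheless available.

**Proposition 3.3.** *For $t,\delta>0$, $h\ge0$ and $z\in\mathbb R$,*
$$\mathbb P\big[\psi_{t,t+\delta}(z)>z+h+\sqrt\delta\,\big|\,\mathcal F_t\big]\le16\,\delta^{-1/2}e^{-h^2/2\delta}P_\delta X_t(z).\tag{3.3}$$

**Proof.** Put $s=t+\delta$. We first show that for bounded, continuous, nondecreasing $\varphi\ge0$,
$$\mathbb E\big[e^{-X_s^{t,z}(\varphi)}\big|\mathcal F_t\big]\ge\exp\big(-X_t(H_zV_\delta\varphi)\big).\tag{3.4}$$

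Start the free $\varepsilon$-system with one particle at $y$ at time $u\le s$. Let $g_u(y)$ be the expected product of $e^{-\varepsilon\varphi}$ over its particles at time $s$. This function is nonincreasing in $y$. The particles of $X_u^{t,z,\varepsilon}$ are the $k_u$ leftmost particles of the whole system, for some $k_u$. Let $\Pi_u$ be the product of $g_u$ over them.

Let $S_0=t$, and let $S_1,S_2,\dots$ be the subsequent branching times, capped at $s$. At time $S_j$ there are $n$ particles, say. Color the leftmost $k=k_{S_j}$ of them red, and let the colors follow the free dynamics. The product of $g_u$ over the red particles is a bounded martingale. Its conditional mean at time $S_{j+1}$ is therefore $\Pi_{S_j}$.

Now condition further on $S_{j+1}$ and on the motions up to that time. Let $g_1,\dots,g_n$ be the values of $g_{S_{j+1}}$ at the $n$ positions. If $S_{j+1}<s$, the particle which branches is uniformly distributed. For a set $I$ of $k$ particles, the mean product after the branching event is then
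$$\frac{n-k}n\prod_{i\in I}g_i+\frac1n\sum_{i\in I}\frac{1+g_i^2}2\prod_{l\in I\setminus\{i\}}g_l.$$
If $S_{j+1}=s$, it is simply $\prod_{i\in I}g_i$. Both expressions are symmetric and nondecreasing in $(g_i)_{i\in I}$. So they are at least as large for the $k$ leftmost particles as for the red ones.

Thus $(\Pi_{S_j})_j$ is a bounded submartingale, and the conditional mean of $\Pi_s$ is at least $\Pi_t$. Letting $\varepsilon\to0$ gives (3.4).

Let $z'=z+h+\sqrt\delta$, and let $\varphi$ vanish exactly on $(-\infty,z']$. On $(-\infty,z+h]$, the function $V_u\varphi$ is a subsolution of the heat equation with zero initial value. By (2.1) it is at most $6/\delta$ there. Hence, for $y\le z$,
$$V_\delta\varphi(y)\le\frac6\delta P_y\Big[\max_{u\le\delta}B_u\ge z+h\Big]\le\frac6\delta e^{-h^2/2\delta}e^{-(z-y)^2/2\delta}.$$
Apply (3.4) to $K\varphi$ and let $K\to\infty$. Since $6\sqrt{2\pi}<16$, we obtain (3.3). $\square$

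The mirror image of (3.3) holds by the same proof.

### 3.4 A priori estimates

For $A\ge1$, let
$$\Lambda_A=\sup\Big\{\frac{|w(r+\delta)-w(r)|}{\sqrt{\delta\log(2/\delta)}}:w\in\mathcal R,\ 0<\delta\le1,\ 0\le r\le(\zeta_w\wedge A)-\delta\Big\}.$$

**Corollary 3.4.** *There is a universal $C$ such that $\mathbb P[\Lambda_A>k]\le CA\mu(1)e^{-k^2/C}$ for $k\ge C$. Consequently $\Delta(\delta)=O(\sqrt{\delta L})$ a.s.*

**Proof.** Sum (3.3) and its mirror image over $z\in\sqrt\delta\,\mathbb Z$, and use (3.2). For fixed $t>0$, the probability that some $w\in\mathcal R$ has $|w(t+\delta)-w(t)|>h+2\sqrt\delta$ is at most $C\mu(1)\delta^{-1}e^{-h^2/2\delta}$.

Take $\delta=2^{-n}$ and $h=k\sqrt{(n+1)\delta}$, and sum over $t\in\delta\mathbb Z\cap(0,A]$ and $n\ge0$. Dyadic chaining gives the first assertion. The second follows because $X$ dies out. $\square$

## 4. Increments at positive density

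Fix $\eta\in(0,\frac14)$ and $\kappa=\eta/5$. For $2^{-n-1}<\delta\le2^{-n}$, let $\mathbb D_\delta=2^{-3n}\mathbb Z\cap[-n,n]$.

We will meet families of stochastic integrals $N$ indexed by at most four points of $\mathbb D_\delta$. In each family, a.s. the total brackets $\langle N\rangle$ are all at most $2^n$ for large $n$. For such a family, a.s. for small $\delta$, every member satisfies
$$|N|\le L\langle N\rangle^{1/2}+\delta^2.\tag{4.1}$$
To see this, apply the inequality $\mathbb P[|N|\ge a,\langle N\rangle\le b]\le2e^{-a^2/2b}$ with $b=2^j$, $-6n\le j\le n$. The resulting probabilities decay faster than any power of $\delta$, so the Borel–Cantelli lemma applies. Thanks to (4.1), we may choose the indices, and estimate the brackets, pathwise.

### 4.1 A first bound

Call $(r,y)$ *$\delta$-dense* if $r\ge\delta^{1-\eta}$ and $x_r(y)\ge\delta^{1/2-\eta}$.

**Proposition 4.1.** *Almost surely, for small $\delta$, the following holds. If $w\in\mathcal R$ and $(r,w(r))$ is $\delta$-dense, then $|w(r')-w(r)|\le\delta^{1/2+\kappa/2}$ for $r\le r'\le(r+\delta)\wedge\zeta_w$.*

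**Proof.** Put $\rho=x_r(w(r))$. By Lemma 2.4,
$$x_u(y)=\rho\,(1+O(\delta^\kappa))\quad\text{for }r\le u\le r+\delta,\ |y-w(r)|\le\sqrt\delta L^2.\tag{4.2}$$
Let $t,s,z\in\mathbb D_\delta$ satisfy $r\le t<s\le r+\delta$ and $|z-w(r)|\le\delta$. Write $\psi_u=\psi_{t,u}(z)$.

By Corollary 3.4, no path moves more than $\sqrt\delta L$ during $[t,s]$. So paths starting to the left of $z$ stay below $z+\sqrt\delta L$, and those starting to its right stay above $z-\sqrt\delta L$. Every point of the box in (4.2) is the endpoint of a path, by (R1). Therefore
$$|\psi_u-z|\le\sqrt\delta L,\qquad t<u\le s.\tag{4.3}$$

Subtract (3.1), with $\varphi=H_z$, from the identity of Lemma 3.2:
$$\int_z^{\psi_s}x_s(y)\,dy=X_t(H_z-P_{s-t}H_z)+\int_t^s\!\!\int(H_{\psi_u}-P_{s-u}H_z)\,dM.\tag{4.4}$$
The function $H_z-P_{s-t}H_z$ has integral zero and $L^1$ norm $O(\sqrt\delta)$. At distance more than $\sqrt\delta L$ from $z$ it is smaller than any power of $\delta$. By (4.2), the first term on the right of (4.4) is $O(\rho\delta^{1/2+\kappa})$.

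By (4.2) and (4.3), the bracket of the second term is $O(\rho\delta^{3/2}L)$. Thus (4.1) gives
$$|\psi_s-z|\le C\delta^{1/2+\kappa}+CL^{3/2}\delta^{3/4}\rho^{-1/2}\le C\delta^{1/2+\kappa}.$$

Now take for $t$ and $s$ the first and last points of $\mathbb D_\delta$ in $[r,r']$. If there are fewer than two such points, Corollary 3.4 already suffices. That corollary also shows that $w(t)-w(r)$ and $w(r')-w(s)$ are $o(\delta)$. Let $z<w(t)<z'$ be the neighbors of $w(t)$ in $\mathbb D_\delta$. Then (3.2) gives
$$\psi_{t,s}(z)\le w(s)\le\psi_{t,s}(z'),\tag{4.5}$$
and the result follows. $\square$

### 4.2 A Gaussian field

After enlarging the probability space, we can write $M(du,dy)=\sqrt{x_u(y)}\,\Xi(du,dy)$ for a space-time white noise $\Xi$ [KS]. Fix $\alpha>0$. For $\alpha/2\le t\le s$ define
$$f_{t,s,z}(u,y)=\big(P_{s-u}H_z(y)-P_{(t-u)_+}H_z(y)\big)\mathbf 1_{\{u\le s\}},\qquad G(t,s,z)=\int_{\alpha/2}^s\!\int f_{t,s,z}\,d\Xi.$$
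Note that $G(t,s,z)+G(s,s',z)=G(t,s',z)$.

Let $s-t=\delta$. The spatial Fourier transform of $f=f_{t,s,z}$ satisfies
$$k^2\int_{-\infty}^s|\hat f(u,k)|^2du=\int_0^\delta(1-e^{-uk^2/2})^2du+\frac{(1-e^{-\delta k^2/2})^2}{k^2}=\int_0^\delta(1-e^{-uk^2/2})\,du.$$
Plancherel's formula then gives
$$\iint_{\mathbb R^2}f^2=\int_0^\delta\sqrt{\frac u{2\pi}}\,du=\sigma^2\delta^{3/2},\qquad\text{where }\sigma^2=\frac13\sqrt{\frac2\pi},\tag{4.6}$$
and
$$\iint_{\mathbb R^2}(f_{t,s,z}-f_{t,s,z'})^2\le\delta|z-z'|.\tag{4.7}$$
In particular, $G$ has a continuous version, which we use.

We also have $|f(u,y)|\le C\min(1,\frac\delta{s-u})\,e^{-(y-z)^2/4(s-u)}$. With $d=|u-t|^{1/2}+|y-z|$, it follows that
$$\iint_{\mathbb R^2}f^2d^{\,b}\le C_b\,\delta^{3/2+b/2},\qquad0\le b<1.\tag{4.8}$$

**Lemma 4.2.** *Let $K\subset[\alpha,\infty)\times\mathbb R$ be a compact rectangle with nonempty interior, and let $\gamma>0$. Almost surely, as $\delta\downarrow0$:*

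(i) *$G(t',s',z')-G(t,t+\delta,z)=o(\delta^{3/4})$, uniformly for $(t,z)\in K$, $|t'-t|\vee|s'-t-\delta|\le\delta^{1+\gamma}$ and $|z'-z|\le\delta^{1/2+\gamma}$;*

(ii) *$\sup_{(t,z)\in K}|G(t,t+\delta,z)|\sim\sigma\delta^{3/4}\sqrt{3L}$.*

**Proof.** Measure time in units of $\delta$ and space in units of $\sqrt\delta$. Consider triples with $s-t\le2\delta$ which lie in a cube of side $b\le1$ in these units. By (4.6), (4.7) and additivity, the increments of $\delta^{-3/4}G$ there have variance at most a constant times the distance. By Dudley's bound, its mean oscillation is $O(\sqrt b)$.

Take $b$ of order $\delta^\gamma$. Gaussian concentration and the Borel–Cantelli lemma along $\delta=2^{-n}$ give (i).

Next take $b=1$ and consider $(s-t)^{-3/4}G(t,s,z)$ for $\delta/2\le s-t\le\delta$. Its variance is at most $\sigma^2$. On each cube, the maximum of its absolute value exceeds $\sigma v+C$ with probability at most $2e^{-v^2/2}$. There are $O(\delta^{-3/2})$ cubes, and the upper bound in (ii) follows.

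For the lower bound it suffices, by (i), to consider $\delta=1/n$. Let $\gamma$ be small. Choose of the order of $\delta^{-3/2+3\gamma}$ points $(t,z)\in K$ whose neighborhoods $\{d\le\delta^{1/2-\gamma}\}$ are disjoint. Split each integral $G(t,t+\delta,z)$ into its parts inside and outside the neighborhood.

By (4.8) with $b=\frac12$, the outside parts have variance $O(\delta^{3/2+\gamma/2})$. So a.s. they are all $o(\delta^{3/4})$. The inside parts are independent, with variance asymptotic to $\sigma^2\delta^{3/2}$. The probability that none of them exceeds $\sigma\delta^{3/4}\sqrt{(3-8\gamma)L}$ is at most $\exp(-\delta^{-\gamma+o(1)})$, which is summable in $n$. $\square$

### 4.3 The Gaussian approximation

**Proposition 4.3.** *Let $\theta\in(0,\frac12)$. Almost surely,*
$$\sqrt{x_r(w(r))}\,\big(w(r+\delta)-w(r)\big)=-G(r,r+\delta,w(r))+o(\delta^{3/4}),$$
*uniformly over $w\in\mathcal R$ and $r\in[\alpha,\zeta_w-\delta]$ such that $x_r(w(r))\ge\delta^\theta$.*

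**Proof.** Choose $\eta$ with $\theta<\frac12-2\eta$. We keep the notation of the proof of Proposition 4.1, with $r'=r+\delta$.

By (4.2), every point $(t,y)$ with $|y-z|\le3\sqrt\delta L$ is $\delta$-dense, so Proposition 4.1 applies to the paths through it. The other paths stay at distance more than $2\sqrt\delta L$ from $z$ during $[t,s]$. The argument for (4.3) therefore gives
$$|\psi_u-z|\le\delta^{1/2+\kappa/2},\qquad t<u\le s.\tag{4.9}$$
Expand the first term on the right of (4.4) by (3.1), starting from time $\alpha/2$. With $f=f_{t,s,z}$, we get
$$\int_z^{\psi_s}x_s(y)\,dy=-X_{\alpha/2}(f(\alpha/2,\cdot))+\int_t^s\!\!\int(H_{\psi_u}-H_z)\,dM-\int_{\alpha/2}^s\!\int f\,dM.$$

The first term on the right is $O(\delta)=O(\sqrt\rho\,\delta^{3/4+\eta})$. The second has bracket $O(\rho\,\delta^{3/2+\kappa/2})$ by (4.9). For the third, let $\rho'$ be a point of $\mathbb D_\delta$ nearest to $x_t(z)$, and write
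$$\int_{\alpha/2}^s\!\int f\,dM=\sqrt{\rho'}\,G(t,s,z)+\int_{\alpha/2}^s\!\int f\,\big(\sqrt{x_u(y)}-\sqrt{\rho'}\big)\,d\Xi.$$
The last integral is defined for each deterministic $(t,s,z,\rho')$, and these integrals form a family to which (4.1) applies. Since $(\sqrt x-\sqrt{\rho'})^2\le|x-\rho'|$, (2.6) and (4.8) bound the bracket of the selected member by
$$C\delta^{3/2}(\rho\,\delta^\kappa+\delta^{1/2-\eta})\le C\rho\,\delta^{3/2+\kappa}.$$

Combine these estimates with (4.1), (4.2) and the bound $G(t,s,z)=O(\delta^{3/4}\sqrt L)$. The result is
$$\sqrt\rho\,(\psi_{t,s}(z)-z)=-G(t,s,z)+o(\delta^{3/4}).$$
The same holds for $z'$. Since $\rho$ is bounded, we conclude by (4.5) and Lemma 4.2(i). $\square$

**Proof of Theorem 1.2.** Note that $\sigma\sqrt3=(2/\pi)^{1/4}$. The upper bound follows from Proposition 4.3, Lemma 4.2(ii) and (R1).

On $\{X_\alpha\ne0\}$, there is a rectangle $K\subset(\alpha,\infty)\times\mathbb R$ with rational vertices near which the density is bounded away from $0$. Let $(t,z)$ maximize $|G(t,t+\delta,z)|$ over $K$. For small $\delta$, (R1) provides $w\in\mathcal R$ with $w(t+\delta)=z$. By Corollary 3.4, $w(t)$ is close to $z$, so $x_t(w(t))\ge\delta^\theta$. Then $|w(t)-z|\le\delta^{1/2+\kappa/2}$ by Proposition 4.1. Proposition 4.3 and both parts of Lemma 4.2 now give the lower bound. $\square$

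## 5. The uniform modulus of continuity

In this section $\delta$ runs through the sequence $\delta_n=e^{-\sqrt n}$. Every positive power of $\delta_n$ is summable, and $\delta_{n+1}/\delta_n\to1$. We fix $c>0$ and put $h=c\sqrt{\delta L}$, so that $e^{-h^2/2\delta}=\delta^{c^2/2}$.

By (R1) and (R3), $\Delta_0\le\Delta$. It is thus enough to bound $\Delta$ from above and $\Delta_0$ from below.

### 5.1 The upper bound

Let $c^2/2>2-\lambda_0$, and choose $\eta\in(0,\frac14)$ such that
$$c^2/2>\max\big(1+\eta,\ 2-(1-2\eta)\lambda_0\big).$$
Fix $A$, and consider pairs $(t,z)$ with $t\in(\delta/L)\mathbb Z\cap(0,A]$ and $z\in\sqrt\delta\,\mathbb Z$. Call such a pair *sparse* if $t<\delta^{1-\eta}$ or $P_\delta X_t(z)\le3\delta^{1/2-\eta}$.

By (3.3), the probability that $\psi_{t,t+\delta}(z)>z+h+\sqrt\delta$ for some sparse pair is at most
$$16\,\delta^{c^2/2-1/2}\sum_{t,z}\mathbb E[P_\delta X_t(z);(t,z)\text{ sparse}]\le CL\,\delta^{c^2/2-1}\big(\delta^{-\eta}+\delta^{-1+(1-2\eta)\lambda_0}\big).$$
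The first term accounts for $t<\delta^{1-\eta}$. The second comes from Lemma 2.2(i) and $\int_0^At^{-\lambda_0}dt<\infty$. The bound is summable, so a.s. no such pair exists for large $n$.

Let $w\in\mathcal R$, and let $t\le\zeta_w-\delta$ be one of our grid times. If $(t,w(t))$ is $\delta$-dense, then $|w(t+\delta)-w(t)|\le\sqrt\delta$ by Proposition 4.1. Otherwise, take the grid point $z$ with $z-\sqrt\delta\le w(t)<z$. By Lemma 2.4 the pair $(t,z)$ is sparse. So (3.2) gives $w(t+\delta)-w(t)\le h+2\sqrt\delta$. Negative increments are treated symmetrically.

An arbitrary interval of small length $\delta'$ contains a grid interval $[t,t+\delta_n]$ with $\delta_n\sim\delta'$. By Corollary 3.4, the two remaining pieces contribute $o(\sqrt{\delta'\log(1/\delta')})$. Since $A$ is arbitrary,
$$\limsup_{\delta'\downarrow0}\frac{\Delta(\delta')}{\sqrt{\delta'\log(1/\delta')}}\le c\qquad\text{a.s.}\tag{5.1}$$

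### 5.2 Mass which appears far from the support

The lower bound concerns $X$ alone. Set
$$N_t=\int X_{t+\delta}(dy)\,\mathbf 1\{X_t([y-h,y+h])=0\},\qquad U_s(y)=\mathbb N_y[X_s([-h,h])>0].$$
If $N_t>0$ for some $t>0$, then $\Delta_0(\delta)\ge h$. For $u\ge0$ define the nonincreasing function
$$m(u)=E_0\Big[\exp\Big(-\int_0^uU_s(B_{\delta+s})\,ds\Big);\ |B_\delta|>h\Big].$$
By (2.1), $U_s(y)\ge2/s-12/(h-|y|)^2$ when $|y|<h$. So for $u>0$ the integral diverges on $\{|B_\delta|<h\}$, and the restriction $|B_\delta|>h$ may be omitted.

Reversing $B$ in the Palm formula, we see that $m(u)$ is the probability that none of the $X^i_u$, $i\ge1$, charges $[B_{u+\delta}-h,B_{u+\delta}+h]$. Therefore, for $u>0$,
$$\mathbb N_0[N_u]=m(u),\qquad e^{-2\nu(1)/u}\nu(1)m(u)\le\mathbb E_\nu N_u\le\nu(1)m(u).\tag{5.2}$$
The last inequality also holds for $u=0$, by the formula for the mean of $X_\delta$.

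**Lemma 5.1.** *Let $S(a)=\sum_{0\le j<a/\delta}m(j\delta)$. For each $b\in(0,1)$,*
$$S(\delta^b)=\delta^{\,c^2/2-(1-b)(1-\lambda_0)+o(1)}.$$

**Proof.** We may assume $h^2\ge\delta$. Clearly $m\le\delta^{c^2/2}$. For $u\ge h^2$, use $U_s\ge V_s^\infty$ on $[h^2,u]$ and the logarithmic time change of Lemma 2.1. By (M1),
$$m(u)\le E_0\big[\Phi_{\log(u/h^2)}(B_{\delta+h^2}/h);|B_\delta|>h\big]\le C\Big(\frac{h^2}u\Big)^{\lambda_0}E_0\big[e^{B_\delta^2/4h^2};|B_\delta|>h\big].$$
The last expectation is at most $C\delta^{c^2/2}$. Summation gives the upper bound.

For the lower bound, we first claim that $U_s^{(r)}(y):=\mathbb N_y[X_s([-r,r])>0]$ satisfies
$$\|U_1^{(r)}-F\|_\infty\to0\quad\text{as }r\downarrow0.\tag{5.3}$$
Indeed, $\exp(-U^{(r)}_{1/2}(y))$ increases to $\mathbb P_{\delta_0}[y\notin\operatorname{supp}X_{1/2}]$. By (M3), this equals $\exp(-V^\infty_{1/2}(y))$ for almost every $y$. The bounds (2.1) provide domination, so $U^{(r)}_{1/2}\to V^\infty_{1/2}$ in $L^1$. The difference $U^{(r)}-V^\infty$ is a nonnegative subsolution of the heat equation. Its supremum at time $1$ is thus bounded by its integral at time $1/2$, which proves (5.3).

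Fix $\gamma>0$. By (5.3) and scaling, there is $K\ge1$ such that $U_s\le V_s^\infty+\gamma/s$ for $s\ge Kh^2$. We bound $m(u)$, $u\ge Kh^2$, from below in three stages, using the Markov property of $B$.

First, $v=B_\delta-h$ belongs to $[\sqrt\delta,2\sqrt\delta]$ with probability $\delta^{c^2/2+o(1)}$.

Second, during the next $Kh^2$ units of time we use $U_s(y)\le6/(y-h)^2$ for $y>h$. Let $R$ be a Bessel process of dimension $9$. The absolute continuity relation between Bessel laws ([RY], Chapter XI) gives
$$E_v\Big[e^{-6\int_0^{Kh^2}B_s^{-2}ds};\ \min_{[0,Kh^2]}B>0,\ B_{Kh^2}\le h\Big]=E_v\big[(v/R_{Kh^2})^4;R_{Kh^2}\le h\big].$$
The right side is at least $C_K^{-1}(\sqrt\delta/h)^4=\delta^{o(1)}$.

Third, the position is now in $[h,2h]$. By (M1), the remaining time contributes a factor at least $C^{-1}(Kh^2/u)^{\lambda_0+\gamma}$.

Since $\gamma$ is arbitrary, $m(\delta^b)\ge\delta^{c^2/2+(1-b)\lambda_0+o(1)}$. It remains to note that $S(a)\ge(a/\delta)m(a)$. $\square$

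### 5.3 The lower bound

Let $c^2/2<2-\lambda_0$, and choose $b>0$ with $c^2/2<(1-2b)(2-\lambda_0)$. We will make a sequence of trials as the total mass decreases to $0$.

By a *scale* we mean a number $a=2^k\delta$, $k\in\mathbb N$, lying in $[\delta^{2b},\delta^b]$. Their number is $J\sim b\log_2(1/\delta)$. By Lemma 5.1, $aS(a)\ge\delta$ for every scale if $\delta$ is small.

The ratios $S(2a)/S(a)$ lie in $[1,2]$, because $m$ is nonincreasing. By Lemma 5.1, their product over all scales is $2^{(1-\lambda_0+o(1))J}$. So at least $(1-\lambda_0)J/3$ scales satisfy
$$S(2a)\ge2^{(1-\lambda_0)/2}S(a).$$
We call these scales *good*.

Let $a$ be good, and let $\nu$ be any measure of mass $a$. Put $I=\delta\mathbb Z\cap[a,2a)$ and $\Sigma=\sum_{t\in I}N_t$. By (5.2),
$$\mathbb E_\nu\Sigma\ge e^{-2}a\,(S(2a)-S(a))\ge2c_0\,aS(2a),$$
where $c_0\in(0,1)$ is universal. The functionals $N_t$ satisfy the assumptions of Lemma 2.3. For $t\le t'$ in $I$ we obtain
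$$\mathbb E_\nu[N_tN_{t'}]\le a\,m(t)\Big(a\,m(t')+\int_0^{t'}m(u)\,du+\delta\mathbf 1_{\{t=t'\}}\Big).$$
The last term accounts for excursions born after $t'$, for which $\mathbb N_{s,0}[N_{t'}]\le1$. The integral is at most $\delta S(2a)$, and $I$ has $a/\delta$ elements. Hence
$$\mathbb E_\nu\Sigma^2\le6\,(aS(2a))^2.$$

Let $T(v)=\inf\{t:X_t(1)\le v\}$, and let $\Sigma'$ be the part of $\Sigma$ with $t<T(c_0a)$. The strong Markov property, (5.2) and the monotonicity of $m$ give $\mathbb E_\nu[\Sigma-\Sigma']\le c_0aS(2a)$. By the Cauchy–Schwarz inequality,
$$\mathbb P_\nu[\Sigma'>0]\ge c_0^2/6.$$
Doob's inequality shows that $T(c_0a/2)\le T(c_0a)+\delta$ has probability at most $4\delta/(c_0a)$, which tends to $0$. For small $\delta$ we therefore have
$$\mathbb P_\nu\big[N_t>0\text{ for some }t\in I\text{ with }t+\delta<T(c_0a/2)\big]\ge c_0^2/12.\tag{5.4}$$

Return to the process started at $\mu$, and take $\delta$ so small that $\delta^b<\mu(1)$. We can select at least $L/C$ good scales, each at most $c_0/2$ times the preceding one. Apply (5.4) at the successive times $T(a)$. Each trial ends before the next begins, so
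$$\mathbb P[N_t=0\text{ for all }t>0]\le(1-c_0^2/12)^{L/C}.$$
This is a positive power of $\delta$. Thus a.s., for large $n$, there are $t>0$ and $w\in\mathcal R$ with $\operatorname{dist}(w(t+\delta_n),\operatorname{supp}X_t)\ge h$.

For $\delta'\in[\delta_{n+1},\delta_n]$, the point $w(t+\delta')$ belongs to $\operatorname{supp}X_{t+\delta'}$. By Corollary 3.4 it is within $o(h)$ of $w(t+\delta_n)$. Hence
$$\liminf_{\delta'\downarrow0}\frac{\Delta_0(\delta')}{\sqrt{\delta'\log(1/\delta')}}\ge c\qquad\text{a.s.}$$
Together with (5.1), this proves Theorem 1.1. $\square$

## 6. Exceptional times

### 6.1 The exponent at a zero of the density

**Proof of Theorem 1.3(i).** Corollary 3.4 bounds the oscillation from above, so we need only a lower bound. Fix $\gamma\in(0,\frac12)$, an integer $k>6/\gamma$, and $A>0$. Let $\delta=2^{-n}$ and $\ell=\delta^{1/2+\gamma}$.

For $t\in\delta\mathbb Z\cap(0,A]$ and $z\in\ell\mathbb Z\cap[-A,A]$, put $t_j=t+j\delta$ and $I=[z-2\ell,z+2\ell]$. Let $E_j$ be the event that $X_{t_j}(I)\le\delta^{1+\gamma/2}$ and some $(t_j,t_{j+1})$-ancestor has its endpoint in $I$. Then $E_j\in\mathcal F_{t_{j+1}}$, and Lemma 3.1 gives $\mathbb P[E_j\mid\mathcal F_{t_j}]\le2\delta^{\gamma/2}$. Hence
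$$\mathbb P[E_0\cap\dots\cap E_{k-1}]\le2^k\delta^3.$$
There are $O(\delta^{-2})$ pairs $(t,z)$. So a.s., for large $n$, none of these intersections occurs.

Suppose that $x_r(w(r))=0$ with $0<r<\zeta_w$, and that $w$ stays within $\ell$ of $w(r)$ on $[r,r+(k+1)\delta]$. For $A$ large, we may choose $t\in[r,r+\delta)$ and $z$ within $\ell$ of $w(r)$. Lemma 2.4 with $\eta=\gamma/4$ gives $X_{t_j}(I)\le C\delta^{1+3\gamma/4}$ for $j<k$, if $n$ is large. Then all the $E_j$ occur, a contradiction.

So the displacement on $[r,r+(k+1)2^{-n}]$ exceeds $2^{-n(1/2+\gamma)}$ for all large $n$. Since $\gamma$ is arbitrary, (i) follows. $\square$

### 6.2 The upper bound on the dimension

For $\alpha>0$, let $\mathcal Z_\alpha$ be the set of $r\in[\alpha,1/\alpha]$ such that $x_r(w(r))=0$ for some $w\in\mathcal R$ with $\zeta_w>r+2\alpha$. Put $a=\delta^{1/2-\eta}$.

By Corollary 3.4 and Lemma 2.4, the following holds a.s. for small $\delta$ and all $t\in\delta\mathbb Z$. If $\mathcal Z_\alpha$ meets $(t-\delta,t]$, then some $(t,t+\alpha)$-ancestor $w$ has $x_t(w(t))\le a$. By Lemma 3.1, (2.4) and Lemma 2.1, for $t\ge\alpha$ the latter event has probability at most
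$$\frac{2e}\alpha\,\mathbb EA_t^{1/a}\le C\delta^{(1-2\eta)\lambda_0}.$$
There are $O(\delta^{-1})$ relevant values of $t$. Markov's inequality and the Borel–Cantelli lemma along $\delta=2^{-n}$ give $\dim\mathcal Z_\alpha\le1-(1-2\eta)\lambda_0$. Letting $\eta,\alpha\downarrow0$, we get $\dim\mathcal Z\le1-\lambda_0$ a.s.

### 6.3 The lower bound on the dimension

**Lemma 6.1.** *Let $0<\gamma<1-\lambda_0$. There are $p,b\in(0,1)$ with the following property. For all $t_0,a>0$, on $\{a\le X_{t_0}(1)\le2a\}$, the conditional probability given $\mathcal F_{t_0}$ that both of the following hold is at least $p$:*

- *$X_s(1)>ba$ for all $s\in[t_0,t_0+3a]$;*
- *$\widetilde Y_{t_0+3a}$ charges the set of $w$ with $\dim\{t\in[t_0+a,t_0+2a]:x_t(w(t))=0\}\ge\gamma$.*

**Proof.** Condition on an arbitrary event of $\mathcal F_{t_0}$, of positive probability, on which $a\le X_{t_0}(1)\le2a$. Shift time by $t_0$, divide time and mass by $a$, and divide space by $\sqrt a$. These operations preserve the super-Brownian property, Lemma 3.1 and (3.3), and hence the tail bound of Corollary 3.4. No other distributional facts will be used. So we may take $t_0=0$ and $a=1$, with a random initial measure whose mass is in $[1,2]$. The constants below do not depend on its law.

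Choose $\eta>0$ with $\gamma+\lambda_0+2\eta<1$. For $t\in[1,2]$, let $\Omega_t\in\mathcal F_t$ be the event that $\sup_{s\le t}X_s(1)\le K$ and
$$|w(t)-w(s)|\le K(t-s)^{1/2-\eta}\quad\text{for all }w\in\operatorname{supp}\widetilde Y_t,\ s\in[t-1,t].$$
Then $\sup_t\mathbb P[\Omega_t^c]\to0$ as $K\to\infty$.

We work under the finite measure $\mathbb Q(d\omega,dw)=\mathbb P(d\omega)\widetilde Y_3(dw)$. For $\lambda\ge1$, set
$$R_t=\lambda^{2\lambda_0}\mathbf 1_{\Omega_t}e^{-\lambda x_t(w(t))}.$$
By Lemma 3.1, $\widetilde Y_3$ can be replaced by $\widetilde Y_t$ when we integrate a functional of the past up to time $t$.

*First moment.* We have $\mathbb Q[R_t]=\lambda^{2\lambda_0}\mathbb E[A_t^\lambda;\Omega_t]$. By (2.4) and Lemma 2.1, $\lambda^{2\lambda_0}\mathbb EA_t^\lambda$ is bounded away from $0$. Apply Lemma 2.3 with $N=N'=A_t^\lambda$. Here $n=q_\lambda(t)$ by (2.5), and $\mathbb N_{s,0}[N']=q_\lambda(t-s)$. Since $\lambda_0<1$,
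$$\mathbb E[(A_t^\lambda)^2]\le2q_\lambda(t)\Big(2q_\lambda(t)+\int_0^tq_\lambda(u)du\Big)\le C\lambda^{-4\lambda_0}.$$
By the Cauchy–Schwarz inequality, we can fix $K$ so large that
$$\mathbb Q[R_t]\ge C^{-1},\qquad1\le t\le2,\ \lambda\ge1.\tag{6.1}$$

*Second moment.* Let $1\le t<t'\le2$ and $\tau=t'-t$. We claim that
$$\mathbb Q[R_tR_{t'}]\le C\tau^{-\lambda_0-2\eta}.\tag{6.2}$$
If $\lambda^2\tau\le2$, the left side is at most $\lambda^{4\lambda_0}\mathbb EA_t^\lambda\le C\lambda^{2\lambda_0}$, which is enough.

Otherwise let $s=t+\tau/2$, and let $y_i$ be the endpoints of the $(t,s)$-ancestors. Each $w\in\operatorname{supp}\widetilde Y_{t'}$ passes through one of the points $(t,y_i)$. On $\Omega_{t'}$, therefore,
$$\int\widetilde Y_{t'}(dw)\,e^{-\lambda x_t(w(t))-\lambda x_{t'}(w(t'))}\le\sum_ie^{-\lambda x_t(y_i)}\int_{|y-y_i|\le K\tau^{1/2-\eta}}x_{t'}(y)e^{-\lambda x_{t'}(y)}\,dy.$$
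The $y_i$ are $\mathcal F_s$-measurable. On $\{X_s(1)\le K\}$, Lemma 2.2(ii) bounds the conditional mean of each integral on the right, given $\mathcal F_s$, by $C\tau^{1-2\eta}(\lambda^2\tau)^{-\lambda_0}$. By Lemma 3.1,
$$\mathbb E\sum_ie^{-\lambda x_t(y_i)}=\frac4\tau\,\mathbb EA_t^\lambda\le C\tau^{-1}\lambda^{-2\lambda_0}.$$
Multiplying these bounds proves (6.2).

*Passage to the limit.* Consider the measure $R_t\,dt$ on $[1,2]$. By (6.2), its $\gamma$-energy and its squared mass have bounded $\mathbb Q$-integrals. Use (6.1), the Paley–Zygmund inequality and Markov's inequality. On a set of $\mathbb Q$-measure at least some $p_1>0$, the mass is at least $C^{-1}$ and the energy is at most $C$. Since $\mathbb Q$ is finite, this happens for infinitely many integers $\lambda$ on a set of measure at least $p_1$.

On that set, take a weak limit along such integers. It is a nonzero measure with finite $\gamma$-energy. It is carried by $\{t:x_t(w(t))=0\}$, because $R_t\to0$ locally uniformly on the complement. By Frostman's criterion, this zero set has dimension at least $\gamma$.

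As $\mathbb E[X_3(1)^2]\le10$, the second property in the lemma has probability at least $p_1^2/10$. It implies $X_3\ne0$. The total mass is a Feller diffusion, so
$$\mathbb P\Big[X_3\ne0,\ \inf_{s\le3}X_s(1)\le b\Big]\to0\quad\text{as }b\downarrow0,$$
uniformly over initial masses in $[1,2]$. The lemma follows with $p=p_1^2/20$ and $b$ small. $\square$

**Proof of Theorem 1.3(ii).** The upper bound was proved in Subsection 6.2. Let $\gamma,p,b$ be as in Lemma 6.1. Put $a_k=a_0(b/2)^k$, where $0<a_0<\min(\frac1{12},\frac12\mu(1))$. Let $T_k$ be the first time at which the total mass equals $\frac32a_k$, and let $S_k$ be the first multiple of $a_k^2$ after $T_k$.

By Doob's inequality, given $\mathcal F_{T_k}$, the mass stays in $[a_k,2a_k]$ during $[T_k,S_k]$ with probability at least $1-6a_k\ge\frac12$. Let $E_k$ be the event that it does so and that both properties in Lemma 6.1 hold with $t_0=S_k$ and $a=a_k$. That lemma applies at $S_k$, since this stopping time takes countably many values. Thus $\mathbb P[E_k\mid\mathcal F_{T_k}]\ge p/2$.

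On $E_k$ we have $S_k+3a_k<T_{k+1}$, so $E_k\in\mathcal F_{T_{k+1}}$. It follows that a.s. some $E_k$ occurs, and then $\dim\mathcal Z\ge\gamma$. Let $\gamma\uparrow1-\lambda_0$. $\square$

## Appendix

**Proof of Lemma 2.4.** We begin with a concentration estimate. For $v>0$, $\rho=P_v\nu(y)$ and $|\lambda|\le v^{-1/2}$,
$$\mathbb E_\nu e^{\lambda(x_v(y)-\rho)}\le e^{\lambda^2\rho\sqrt v}.$$
For negative $\lambda$, this follows from $V_v^{|\lambda|}\ge|\lambda|(1-|\lambda|\sqrt v)p_v$, a consequence of Lemma 2.1. For positive $\lambda$, we use Lemma III.3.6 of [P]. It states that, for bounded $\varphi\ge0$,
$$\mathbb E_\nu e^{X_v(\varphi)}\le\exp\frac{\nu(P_v\varphi)}{1-g/2}\qquad\text{if }g=\int_0^v\|P_u\varphi\|_\infty du<2.$$
Let $\varphi$ approximate $\lambda\delta_y$, so that $g\le\lambda\sqrt v$, and apply Fatou's lemma. Taking $|\lambda|=(\rho\sqrt v+v)^{-1/2}$, we obtain
$$\mathbb P_\nu\big[|x_v(y)-\rho|>k(\rho\sqrt v+v)^{1/2}\big]\le2e^{1-k}.\tag{A1}$$

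Now let $\delta=2^{-n}$, $v=\frac12\delta^{1-\eta}$ and $a=\delta^{1/2-\eta}$. It suffices to prove the lemma for these $\delta$, for all $t\ge v$, and with $C\delta^{\eta/4}L^2$ in place of $\delta^\kappa$. The graph of $X$ is compact, so we may restrict all points to $[\delta,A]\times[-A,A]$ for a fixed $A$.

We first reduce to a grid. By (A1), $\|x_u(y)\|_{L^p}\le C_p\delta^{-1/2}$ for $\delta/2\le u\le A$. Write
$$x_s(y)=P_{s-\delta/2}X_{\delta/2}(y)+\int_{\delta/2}^s\!\int p_{s-u}(y-y')M(du,dy').$$
The first term is Lipschitz for $s\ge\delta$, with constant $C\delta^{-3/2}X_{\delta/2}(1)$. For the second we use the Burkholder inequality and the usual $L^2$ bounds on increments of the heat kernel, as in [KS]. Together they give
$$\|x_s(y)-x_{s'}(y')\|_{L^p}\le C_p\,\delta^{-3/2}\big(|s-s'|^{1/4}+|y-y'|^{1/2}\big)$$
on $[\delta,A]\times[-A,A]$. By Kolmogorov's criterion and the Borel–Cantelli lemma, the Hölder seminorm of order $1/5$ on this rectangle is at most $\delta^{-2}$ for large $n$.

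Rounding all coordinates up to $\delta^{20}\mathbb Z$ thus changes the density by $O(\delta^2)$. So it is enough to treat grid points with $t\ge v$, $|s-t|\le2\delta$ and $|y-z|\le2\sqrt\delta L^2$. There are polynomially many of them.

For such points, put $v'=v+s-t$, $\rho=P_vX_{t-v}(z)$ and $\rho'=P_{v'}X_{t-v}(y)$. If $|y'-z|\le\sqrt vL$, then
$$p_{v'}(y-y')=p_v(z-y')\big(1+O(\delta^{\eta/2}L^3)\big).$$
For other $y'$, both kernels are smaller than any power of $\delta$. Since the total mass is bounded,
$$|\rho'-\rho|\le C\delta^{\eta/2}L^3\rho+\delta.\tag{A2}$$

Apply (A1) conditionally on $X_{t-v}$, with $k=L^2$, and note that $\sqrt v\le\delta^{\eta/2}a$. By the Borel–Cantelli lemma and (A2), a.s. for large $n$ and all these grid points,
$$|x_t(z)-\rho|+|x_s(y)-\rho|\le C\delta^{\eta/4}L^2(\rho+a).$$
This implies $\rho\le2(x_t(z)+a)$, and the required bound follows. $\square$
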